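# A short proof of the Cho–Oh theorem on multicut-mimicking networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Oh showed that a hypergraph of rank $r$ with $k$ terminals can be contracted to $kc^{O(r\log c)}$ edges while preserving all terminal multicut values up to $c$, and they gave a fast algorithm for doing so. We give a short proof of both the size bound and the time bound. The size bound follows from one dimension count and a halving recurrence. The algorithm is deterministic, uses no expander decomposition, and has a better time bound.

## 1. Introduction

Let $G=(V,E)$ be a hypergraph with $n$ vertices and $m$ edges, with parallel edges allowed. Let $r$ be its rank, let $p=\sum_{e\in E}|e|$, and let $T\subseteq V$ be a set of $k$ terminals. A *multicut* for a set $R$ of terminal pairs is a set of edges whose deletion separates every pair in $R$. A *multicut-mimicking network* for $(G,T,c)$ is a hypergraph obtained from $G$ by contracting edges that preserves the minimum multicut size of every $R$ for which this size is at most $c$.

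Throughout, $k,r,c\ge 2$; for $c=1$, use the network for $c=2$. Logarithms are binary. We ignore isolated vertices, so $n\le p$.

**Previous results.** For graphs whose terminals have total degree $\kappa$, Wahlström [W] proved that $\kappa^{O(\log\kappa)}$ edges suffice to preserve all multicut values, building on Kratsch and Wahlström [KW]. For two-way cuts of size at most $c$, networks with $k\,c^{O(1)}$ edges are due to Chalermsook et al. [C+] and Liu [L] for graphs, and to Jiang et al. [J+] for hypergraphs.

The main theorem of Cho and Oh [CO] computes a multicut-mimicking network with $kc^{O(r\log c)}$ edges in time
$$p^{1+o(1)}+k\,(c^{r\log c}\log n)^{O(rc)}\,m .$$

Recently, Eiben, Sharma and Wahlström [ESW] constructed networks of size $k^{O(1)}c^{O(\log c)}$ in deterministic polynomial time. Their result is incomparable with that of [CO]. It removes the dependence on $r$, but its statement gives neither size linear in $k$ nor time linear in $m$. To my knowledge, [CO] contains the only previous proof of the Cho–Oh theorem.

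**Theorem 1.** *A multicut-mimicking network for $(G,T,c)$ with $kc^{O(r\log c)}$ edges can be computed deterministically in time $(rc)^{O(rc)}\,p\,k\log k$.*

Since $p\le rm$, $k\le n$ and $rc\le c^r$, this implies the Cho–Oh theorem in full. We do not improve its size bound.

**What is new.** The contribution is the simpler proof, together with the better running time. We list a number of *sparse* multiway cut instances that is linear in $k$, and show that preserving these preserves everything (Section 4). We then contract edges greedily while the listed optima stay unchanged (Section 5). A counting argument shows that few edges survive (Section 3).

Several parts of [CO] become unnecessary:

- the expander decomposition and its $\log m$ rounds;
- subinstances with anchored terminals, since we split only terminal sets and never the hypergraph;
- the recognition and pruning of "useful" partitions;
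- the further reductions to unbreakable and to dense instances, since one splitting procedure serves both the size and the time bound;
- matroid truncations, direct sums and representative sets, which are replaced by the one-paragraph Lemma 5.

**Credit.** Bounding essential edges by a rank argument in a gammoid is the idea of [KW]; Lemma 5 is a direct form of the underlying linear algebra. Recursing on the parts of small capacity comes from [W]. Splitting along small cuts with many terminals on both sides, and reducing to connected small sides, follow [C+, L, J+, CO]. Important cuts were used for related purposes in [C+, CO].

## 2. Colourings and standard tools

For $X\subseteq V$, let $\partial X$ be the set of edges meeting both $X$ and $V\setminus X$.

A *colouring* is a map $\chi:V\to\mathbb Z$. Its *classes* are its nonempty level sets. Its *cut* $\delta\chi$ is the set of edges on which it is not constant, and its *cost* is $|\delta\chi|$.

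A *demand* on $S\subseteq V$ is a map $S\to\mathbb Z$. A *solution* of the demand is an extension to $V$ of minimum cost. The demand is *cheap* if this cost is at most $c$. Put
$$s=3rc,$$
and call a demand *sparse* if it is nonzero on at most $3s$ vertices.

A set $Z\subseteq E$ *serves* a demand if some solution has its cut inside $Z$. It *covers* $S$ if it serves every cheap demand on $S$.

It is enough to find a small $Z$ that covers $T$, because **contracting $E\setminus Z$ then gives a multicut-mimicking network**. To see this, let $F$ be a multicut for $R$ with $|F|\le c$, and give the components of $G-F$ distinct colours. The resulting demand on $T$ has a solution whose cut lies in $Z$ and has at most $|F|$ edges. This cut is a multicut for $R$ in the contraction. Conversely, contraction never decreases a minimum multicut size.

We use three standard facts about ordinary graphs. Here $M$ is the number of nodes plus the number of edges.

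**(A) Gammoids are linear** (Mason [Mas]; Ingleton and Piff [IP]). For a digraph and a set $Q$ of its nodes, one can assign real vectors to the nodes so that the rank of each node set $U$ is the maximum number of node-disjoint $Q$–$U$ paths. By Menger's theorem, this is the least size of a node set meeting all $Q$–$U$ paths. We need only the existence of these vectors.

**(B) Important cuts** (Marx [Mar]; Chen, Liu and Lu [CLL]; see [PA, Section 8.2]). Given an undirected graph, nodes $t\ne z$ and an integer $b$, consider the connected node sets that contain $t$, avoid $z$ and have at most $b$ boundary edges. In time $2^{O(b)}M$ one can list at most $4^b$ such sets so that every such set is contained in a listed one.

**(C) Node multiway cut** ([CLL]; in linear time, [IOY, Appendix C]). Given an undirected graph with terminals, in time $2^{O(c)}M$ one can find a smallest set of nonterminal nodes separating all terminals from each other, or report that more than $c$ nodes are needed.

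**Lemma 2.** *Given a demand and $Z\subseteq E$, in time $2^{O(c)}p$ we can decide whether the demand is cheap and served by $Z$, and if so find a solution with its cut in $Z$.*

*Proof.* Take the bipartite incidence graph on $V\cup E$. For each colour of the demand, add a terminal adjacent to the vertices of that colour. Make the nodes in $V\cup(E\setminus Z)$ undeletable by replacing each with $c+1$ twins. A set $F\subseteq Z$ separates the new terminals exactly when some extension has its cut inside $F$. Apply (C), and compare with the optimum for $Z=E$. ∎

## 3. Sparse demands have few essential edges

Fix a nonempty set $S\subseteq V$. An edge is *essential* if, for some cheap sparse demand on $S$, it is cut by every solution.

**Proposition 3.** *In a hypergraph of rank at most $r$, at most $|S|\,c^{O(r\log c)}$ edges are essential.*

For each essential edge $e$, fix such a demand and a solution $\chi_e$. After replacing by $0$ all colours that do not occur on $S$, we may assume that $\chi_e$ has at most $3s+1$ classes. Define
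$$\mu(X)=|\partial X|+(c+1)\,|X\cap S|.$$

**Lemma 4.** *Let $e$ be essential.*

*(a) If $C$ is a class of $\chi_e$ and $Y\supseteq C\cup e$, then $\mu(Y)>\mu(C)$.*

*(b) Each $X\subseteq V$ meets at most $\min(c,\mu(X))$ edges of $\delta\chi_e$. Consequently, summing over the classes $C$ of $\chi_e$,*
$$\sum_C\mu(X\cap C)\le\mu(X)+r\min(c,\mu(X)).$$

*Proof.* Suppose that $\chi_e$ is constant on $Y\cap S$, which may be empty. Painting all of $Y$ with that colour gives another extension of the demand. Its cut consists of some edges of $\partial Y$ and the old cut edges disjoint from $Y$. Since $\chi_e$ is a solution and every solution cuts $e$,
$$\#\{h\in\delta\chi_e: h\cap Y\neq\emptyset\}\le|\partial Y|,\quad\text{with strict inequality if }e\subseteq Y.\tag{1}$$

(a) If $Y\cap S=C\cap S$, then (1) gives $|\partial Y|>|\partial C|$, because $\partial C\subseteq\delta\chi_e$. Otherwise $Y$ has an additional vertex of $S$, which contributes $c+1>|\partial C|$.

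(b) If $X$ avoids $S$, apply (1) to $X$. If $X$ meets $S$, then $\mu(X)>c\ge|\delta\chi_e|$. This proves the first statement. In the sum, each cut edge meeting $X$ is counted at most $r$ times. An uncut edge is counted at most once, and only if it lies in $\partial X$. Each vertex of $X\cap S$ lies in exactly one class. ∎

**Vectors for the essential edges.** There are subspaces $L_v$, $v\in V$, of a real vector space such that $L(X)=\sum_{v\in X}L_v$ satisfies
$$\dim L(X)=\min_{Y\supseteq X}\mu(Y)\qquad\text{for all }X\subseteq V.\tag{2}$$

To construct them, let $Q$ consist of $c+1$ new source nodes for each vertex of $S$. In the incidence graph, with arcs in both directions, replace each $v\in V$ by $|Q|+1$ twins. For $v\in S$, add arcs from its sources to its twins. Apply (A), and let $L_v$ be the span of the vectors of the twins of $v$.

For $Y\supseteq X$, the edges in $\partial Y$ and the sources of $Y\cap S$ separate $Q$ from the twins of $X$. This gives "$\le$" in (2). Conversely, a minimum separator $K$ has at most $|Q|$ nodes, so it misses a twin of every vertex. Let $Y$ be the set of vertices reachable from $X$ through edges outside $K$. Then $K$ contains $\partial Y$ and all sources of $Y\cap S$, which gives "$\ge$".

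By (2) and Lemma 4(a), every class $C$ of $\chi_e$ satisfies
$$\dim L(C\cup e)>\mu(C)\ge\dim L(C),$$
so $L(e)\not\subseteq L(C)$. A real vector space is not a finite union of proper subspaces. We can therefore choose
$$w_e\in L(e)\quad\text{with}\quad w_e\notin L(C)\ \text{ for every class $C$ of $\chi_e$.}$$

Let $\nu(X)$ be the number of essential edges contained in $X$, and let $f(x)=\max\{\nu(X):\mu(X)\le x\}$.

**Lemma 5.** *Let $\mu(X)\le x$ and $y\ge0$. Suppose that for each essential $e\subseteq X$, at most $q$ classes $C$ of $\chi_e$ are heavy, meaning that $\mu(X\cap C)>y$. Then*
$$\nu(X)\le(x+1)^q\,\bigl(c+(3s+1)f(y)\bigr).$$

*Proof.* Let $e$ and $h$ range over the essential edges contained in $X$. For each heavy class $C$ of $\chi_e$, choose a linear form that vanishes on $L(C)$ but not at $w_e$. Let $g_e$ be the product of these forms, restricted to $L(X)$. Then $g_e(w_e)\neq0$. If $g_e(w_h)\ne0$, then $h$ is contained in no heavy class. So $h$ is cut by $\chi_e$ or is contained in a set $X\cap C$ with $\mu(X\cap C)\le y$. For each $e$, there are at most $c+(3s+1)f(y)$ such edges $h$.

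The $g_e$ are polynomials of degree at most $q$ in at most $x$ variables. Hence some subfamily of at most $(x+1)^q$ of them spans them all. For every $h$, some member of this subfamily is nonzero at $w_h$, because $g_h(w_h)\neq0$. ∎

*Proof of Proposition 3.* By Lemma 4(b), Lemma 5 always applies with $y=x/2$ and $q=2+2r\min(1,c/x)$. Thus
$$f(x)+1\le(3s+1)\,(x+1)^{2+2r\min(1,c/x)}\,\bigl(f(x/2)+1\bigr).$$
Lemma 4(b) also gives $f(1/2)=0$, since a set with $\mu(X)=0$ meets no cut edge.

Let $J=\lceil\log(c+3s(c+1))\rceil=O(\log(rc))$. Iterating the recurrence gives
$$\log\bigl(f(2^J)+1\bigr)\le\sum_{j=0}^J\Bigl(\log(3s+1)+(j+1)\bigl(2+2r\min(1,c2^{-j})\bigr)\Bigr).$$
Since $\sum_{j\ge0}(j+1)\min(1,c2^{-j})=O(\log^2c)$, the right side is $O(\log^2(rc)+r\log^2c)=O(r\log^2c)$. So $f(2^J)\le c^{O(r\log c)}$.

Finally, the demands are sparse, so every class $C$ of nonzero colour has $\mu(C)\le c+3s(c+1)\le2^J$. Apply Lemma 5 with $X=V$, $x=(c+1)|S|$, $y=2^J$ and $q=1$. It gives $\nu(V)\le|S|\,c^{O(r\log c)}$. ∎

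## 4. A short list of sparse demands suffices

Call two vertices adjacent if they lie in a common edge. For a vertex set, the words *connected* and *component* refer to the graph induced on it by this adjacency. If $W$ is a class of $\chi$ and $Y$ is a component of $V\setminus W$, then
$$\text{every edge meeting $Y$ lies in $Y\cup W$, and hence }\partial Y\subseteq\delta\chi.\tag{3}$$

**Lemma 6.** *Given $t\in S\subseteq V$, in time $2^{O(s)}p$ we can list at most $4^{3s}$ subsets of $S$, called the windows of $(S,t)$, with the following properties. Each window has at most $3s$ elements. If $Y\ni t$ is connected, $|\partial Y|\le c$ and $|Y\cap S|\le2s+1$, then $Y\cap S$ is contained in a window.*

*Proof.* Add to the incidence graph a node $z$ adjacent to all of $S$. Apply (B) with $b=3s$, and intersect the listed sets with $S$. Each vertex of $S$ in a listed set contributes a boundary edge to $z$, so windows have at most $3s$ elements. The set $Y$, together with all edges meeting it, is a connected node set with at most $rc+2s+1\le3s$ boundary edges. It is therefore contained in a listed set. ∎

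A *test* on $S$ is a cheap demand $S\to\{0,\dots,3s\}$ that vanishes outside some window of $(S,t)$, for some $t\in S$. Tests are sparse, and there are at most $|S|(rc)^{O(rc)}$ of them.

Call $S$ *tame* if every colouring of cost at most $c$ has a class $W$ such that each component of $V\setminus W$ contains at most $2s$ vertices of $S$. The empty set is tame, and subsets of tame sets are tame.

**Lemma 7.** *If $S$ is tame and $Z$ serves every test on $S$, then $Z$ covers $S$.*

*Proof.* Let $\chi$ be a solution of a cheap demand on $S$, and take the class $W$ given by tameness. Renaming colours, assume that $W$ has colour $0$. For each component $Y$ of $V\setminus W$, let $\chi_Y$ equal $\chi$ on $Y$ and $0$ elsewhere. Then $\chi=\sum_Y\chi_Y$, and by (3) the cuts $\delta\chi_Y$ partition $\delta\chi$.

By (3) and Lemma 6, each $\chi_Y|_S$ is either zero or, after renaming its nonzero colours, a test. So it has an extension $\psi_Y$ with $\delta\psi_Y\subseteq Z$ and $|\delta\psi_Y|\le|\delta\chi_Y|$. The colouring $\sum_Y\psi_Y$ agrees with $\chi$ on $S$, and its cut lies in $\bigcup_Y\delta\psi_Y$. It is therefore a solution with its cut in $Z$. ∎

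It remains to replace $T$ by tame sets. A *split* of $S$ is a set $Y\subseteq V$ with $|\partial Y|\le c$, $|S\cap Y|>s$ and $|S\setminus Y|>s$. Given a split, let $B$ be the union of the edges in $\partial Y$, so $|B|\le rc$, and put
$$S_1=(S\cap Y)\cup B,\qquad S_2=(S\setminus Y)\cup B.$$

**Lemma 8.** *If $Z$ covers $S_1$ and $S_2$, then $Z$ covers $S$.*

*Proof.* Let $\chi$ be a solution of a cheap demand on $S$. Let $\psi$ be a solution of $\chi|_{S_1}$ with its cut in $Z$. Exchange the values of $\chi$ and $\psi$ on $Y$, turning $\chi$ into $\chi'$ and $\psi$ into $\psi'$. The two colourings agree on $B$, so their total cost is unchanged.

The colouring $\psi'$ still extends $\chi|_{S_1}$, so it costs at least as much as $\psi$. Hence $\chi'$ costs at most as much as $\chi$. It agrees with $\chi$ on $S$, so it is a solution of the original demand. It agrees with $\psi$ on $Y\cup B$, so its cut edges that meet $Y$ lie in $Z$.

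Repeat this step for $\chi'$, using $V\setminus Y$ and $S_2$. The colours on $Y$ do not change, and afterwards the whole cut lies in $Z$. ∎

We find splits by inserting terminals one at a time. Once the set is large, the insertion that first destroys tameness creates a split that is visible in a window.

**Lemma 9.** *Let $P$ be tame, $t\notin P$ and $P'=P\cup\{t\}$. In time $2^{O(s)}p$ we can either find a split of $P'$ or conclude that $P'$ is tame.*

*Proof.* For $A\subseteq P'$, applying Lemma 2 to the indicator function of $A$ on $P'$ finds a set $Y$ with $Y\cap P'=A$ and $|\partial Y|\le c$, if there is one. If $|P'|\le3s+1$, try all subsets $A$ of $P'$. Otherwise try all subsets of the windows of $(P',t)$. We show that this finds a split whenever some colouring $\chi$ witnesses that $P'$ is not tame.

Suppose that $|P'|\le3s+1$. Every class of $\chi$ misses more than $2s$ vertices of $P'$. Unite classes one at a time until their union $Y$ contains more than $s$ vertices of $P'$. The last class misses more than $2s$ of these vertices, and the earlier classes together contain at most $s$. So $|P'\setminus Y|>s$, and $Y$ is a split.

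Suppose that $|P'|>3s+1$. Take the class $W$ of $\chi$ given by the tameness of $P$. Some component $Y$ of $V\setminus W$ contains more than $2s$ vertices of $P'$, but at most $2s$ of $P$. Thus $t\in Y$ and $|Y\cap P'|=2s+1$. By (3), $Y$ is a split, and by Lemma 6, $Y\cap P'$ is among the sets tried. ∎

**Proposition 10.** *In time $2^{O(s)}pk$ we can compute a family $\mathcal S$ of tame sets with $\sum_{S\in\mathcal S}|S|\le3k$ such that every $Z$ covering all members of $\mathcal S$ covers $T$.*

*Proof.* Maintain a list of pairs $(S,P)$ with $P\subseteq S$ and $P$ tame, starting from $(T,\emptyset)$. While some pair has a vertex $t\in S\setminus P$, apply Lemma 9. If it reports that $P\cup\{t\}$ is tame, insert $t$ into $P$. Otherwise it returns a split $Y$, which is also a split of $S$. In that case replace the pair by $(S_1,P\cap Y)$ and $(S_2,P\setminus Y)$. At the end, output the sets $S$. They are tame, and Lemma 8 gives the covering property.

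Since $|S_1|+|S_2|\le|S|+2rc$, the sum $\sum(|S|-2rc)$ never increases. After the first split, every set has $|S|>3rc$, and hence $|S|\le3(|S|-2rc)$. So $\sum|S|\le3k$ throughout, and there are at most $k$ splits. A split preserves $\sum|P|$ and an insertion increases it, so there are at most $3k$ insertions. ∎

## 5. Proof of Theorem 1

**Algorithm.** Compute $\mathcal S$ by Proposition 10. Using Lemmas 6 and 2, list all tests on the members of $\mathcal S$ and store one solution for each. This involves at most $N=k(rc)^{O(rc)}$ candidate demands. Set $Z=E$, and examine every edge once, as follows.

1. Choose an unexamined edge $e$ that is cut by the fewest stored solutions.
2. For each test whose stored solution cuts $e$, use Lemma 2 to look for a solution with its cut in $Z\setminus\{e\}$.
3. If all these calls succeed, store the new solutions and remove $e$ from $Z$. Otherwise change nothing.

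Output the hypergraph $H$ obtained by contracting $E\setminus Z$.

**Correctness.** The set $Z$ serves all tests throughout. By Lemma 7 and Proposition 10, it covers $T$. So $H$ is a multicut-mimicking network.

**Size.** Let $e$ belong to the final set $Z$. When $e$ was examined, some test on some $S\in\mathcal S$ was not served by $Z\setminus\{e\}$. This remains true at the end, because $Z$ only shrinks.

The colourings of $H$ correspond exactly to the colourings of $G$ with cut in $Z$. Since $Z$ serves the test, the test induces a cheap sparse demand on the image of $S$ in $H$, and all solutions of that demand cut $e$. Thus $e$ is essential in $H$ for the image of $S$. The rank of $H$ is at most $r$, so Proposition 3 gives
$$|Z|\le\sum_{S\in\mathcal S}|S|\,c^{O(r\log c)}\le k\,c^{O(r\log c)}.$$

**Time.** The stored cuts have total size at most $cN$. When $u$ edges are unexamined, the chosen edge therefore lies in at most $\lfloor cN/u\rfloor$ of them. In total, Step 2 makes at most
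$$\sum_{u\ge1}\lfloor cN/u\rfloor=O(cN\log(cN))$$
calls to Lemma 2, each taking time $2^{O(c)}p$.

With a counter for each edge, Step 1 takes time $O(cN)$, because among any $cN+1$ edges one has count zero. Including the construction of $\mathcal S$ and of the tests, the total time is $(rc)^{O(rc)}\,p\,k\log k$. ∎

**Remark.** The structural theorem of [CO] also follows. If no single edge of $G$ can be contracted to give a multicut-mimicking network, then the algorithm must end with $Z=E$. Hence $G$ has at most $kc^{O(r\log c)}$ edges.
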